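\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Variable exponents regular along the diagonal]{Nonlocal equations with variable exponents that are regular only along the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
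We study weak solutions to nonlocal equations modeled on the fractional $p(\cdot,\cdot)$-Laplacian, under conditions that compare $p(x,y)$ only with its translates $p(x+z,y+z)$. If a measurable exponent is continuous in this sense, then solutions are locally bounded. If it is log-H\"older continuous in this sense, then solutions are locally H\"older continuous, provided that either $p$ is continuous, with an arbitrary modulus, or the log-H\"older constant is small and the kernel is close to the model kernel. In the second case $p$ may have jumps of any size on the diagonal. This improves theorems of Chaker and Kim and of Ok. For H\"older continuous $p$ we also determine the optimal H\"older exponent of solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of minimizers of the functional
\begin{equation*}
\mathcal{F}(u)=\iint_{(\Omega^c\times\Omega^c)^c}\frac{|u(x)-u(y)|^{p(x,y)}}{p(x,y)}K(x,y)\,\d y\,\d x
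\end{equation*}
and of weak solutions to its Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))K(x,y)\,\d y=0\quad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded open set, $n\ge1$, and $p,s,K$ are symmetric Borel functions on $\R^n\times\R^n$ such that
\begin{equation*}
1<p_-\le p\le p_+<\infty,\qquad 0<s_-\le s\le s_+<1,\qquad
\Lambda^{-1}\le K(x,y)|x-y|^{n+s(x,y)p(x,y)}\le\Lambda
\end{equation*}
for some constants $p_\pm,s_\pm,\Lambda$. For constant $s$ and $\Lambda=1$, the operator in \eqref{eq:EL} is the fractional $p(\cdot,\cdot)$-Laplacian. Weak solutions are defined in Section~\ref{sec:prelim}. As in \cite{CK23,Ok23}, we consider solutions with
\begin{equation}\label{eq:tail}
\esssup_{x\in\Omega}\int_{\R^n}\frac{|u(y)|^{p(x,y)-1}}{(1+|y|)^{n+s(x,y)p(x,y)}}\,\d y<\infty.
\end{equation}

We first recall what is known. Minimizers of the local functional $\int|\nabla u|^{p(x)}\,\d x$ are locally bounded if $p$ is continuous, and locally H\"older continuous if $p$ is log-H\"older continuous \cite{FZ99}. Continuity of $p$ alone does not give the second conclusion \cite{Zhi97}, while better moduli of continuity give better regularity \cite{AM01}.

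Chaker and Kim \cite{CK23} proved nonlocal versions of these results for constant $s$, $\Lambda=1$ and continuous $p$. They showed that weak solutions are locally bounded, and that they are locally H\"older continuous if all balls $B=B_r(x_0)\Subset\Omega$ satisfy
\begin{gather}
r^{\inf_{B\times B}p-\sup_{B\times B}p}\le C,\tag{P1}\label{eq:P1}\\
\sup_{B\times B^c}p\le\sup_{B\times B}p,\qquad\inf_{B\times B^c}p\le\inf_{B\times B}p.\tag{P2}\label{eq:P2}
\end{gather}
Ok \cite{Ok23} treated general $s$ and $K$. He obtained local boundedness when $p$ is uniformly continuous on the diagonal, and H\"older continuity when $p$ and $s$ satisfy \eqref{eq:P1}, without \eqref{eq:P2}. To our knowledge, these are the weakest conditions on the powers in the literature. The H\"older exponent is not specified in either paper.

Condition \eqref{eq:P1} restricts the dependence of $p$ both on the position of the pair $(x,y)$ and on the jump $x-y$. Only the first restriction has a counterpart for the $p(x)$-Laplacian. The following conditions keep the first and drop the second.

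\begin{definition}
For a function $f$ on $\R^n\times\R^n$, let
\begin{equation*}
\omega_f(r)=\sup\big\{|f(x,y)-f(x',y')| : x,y,x',y'\in B_r(x_0)\subset\Omega,\ x-y=x'-y'\big\},
\end{equation*}
where $x_0$ varies as well. We say that \eqref{eq:T0} holds if
\begin{equation}\label{eq:T0}\tag{T0}
\lim_{r\to0}\omega_p(r)=0,
\end{equation}
and that \eqref{eq:T1} holds with constant $L\ge0$ if
\begin{equation}\label{eq:T1}\tag{T1}
(\omega_p(r)+\omega_s(r))\log(1/r)\le L\quad\text{for all sufficiently small }r.
\end{equation}
\end{definition}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item If $p$ and $s$ satisfy \eqref{eq:P1}, then \eqref{eq:T1} holds and $p$ is continuous at every point $(x,x)$ with $x\in\Omega$.
\item Let $s$ be constant and $p(x,y)=q_1(x-y)+q_2(x,y)$, where $q_2$ is log-H\"older continuous. Then \eqref{eq:T1} holds for every even Borel function $q_1$. For instance, $q_1$ may be continuous with an arbitrarily bad modulus, in which case \eqref{eq:P1} fails. It may also be equal to $2$ on an arbitrary symmetric Borel set and to $100$ elsewhere.
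\item Some condition of this kind is needed. Already for $p\equiv2$, upper and lower bounds of different orders on the kernel do not imply continuity of harmonic functions \cite{BBCK09}.
\end{enumerate}
\end{remark}

Our first result is local boundedness. It needs neither continuity of $p$ nor a bound on the gap $p_+-p_-$.

\begin{theorem}\label{thm:bounded}
Assume \eqref{eq:T0}. Then every weak solution to \eqref{eq:EL} satisfying \eqref{eq:tail} is locally bounded in $\Omega$.
\end{theorem}

The main result of the paper is the following.

\begin{theorem}\label{thm:Holder}
There is $\eps_*=\eps_*(n,s_\pm,p_\pm)>0$ with the following property. Assume \eqref{eq:T1} and one of the conditions
\begin{enumerate}[\rm(a)]
\item $p$ is continuous at $(x,x)$ for every $x\in\Omega$;
\item $L\le\eps_*$ and $\Lambda\le1+\eps_*$.
\end{enumerate}
Then every weak solution to \eqref{eq:EL} satisfying \eqref{eq:tail} belongs to $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$, where $\alpha>0$ depends only on $n$, $s_\pm$, $p_\pm$, $\Lambda$ and $L$.
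\end{theorem}

Case (a) contains the H\"older continuity theorems of \cite{CK23} and \cite{Ok23}. In case (b) the exponent is merely measurable. In particular, solutions to the fractional $p(\cdot,\cdot)$-Laplace equation are H\"older continuous for every exponent of the form $p(x-y)$. We do not know whether \eqref{eq:T1} suffices when (a) and (b) both fail.

The proofs in \cite{CK23,Ok23} work on Euclidean balls. There \eqref{eq:P1} makes the energy of a cutoff function comparable to the constant in the Sobolev inequality. The results for general kernels in \cite{DK20,Sch26} also rest on a compatibility of this type in a given metric. Under \eqref{eq:T1} it can fail, because the kernel may favor different sets of jumps at different scales and at different sizes of the solution.

We therefore construct the balls together with the solution. At each step we choose a translation invariant metric that almost minimizes the product of the volume of its unit ball and a power of the energy of its cutoff function. Every function $f$ defines a competitor through $z\mapsto\|f(\cdot+z)-f\|_{L^1}$, and minimality yields a Faber--Krahn inequality. The overlap argument in this step is in the spirit of \cite{CSC93}. A comparison of the solution with its translates then takes the place of the Poincar\'e inequality.

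Our last result identifies the H\"older exponent when $p$ is more regular.

\begin{theorem}\label{thm:optimal}
Let $s$ be constant, $\Lambda=1$ and $\beta\in(0,1]$. Let $u$ be a weak solution to \eqref{eq:EL} satisfying \eqref{eq:tail}. Let $x_0\in\Omega$, assume that $p$ is continuous at $(x_0,x_0)$, and set $p_0=p(x_0,x_0)$.
\begin{enumerate}[\rm(i)]
\item If $|p(x+z,y+z)-p(x,y)|\le C|z|^\beta$ whenever $x,y,x+z,y+z\in\Omega$, then $u$ is $C^{0,\gamma}$ near $x_0$ for every
\[
\gamma<\min\Big\{1,\frac{sp_0}{p_0-1}\Big\}.
\]
\item If $p\in C^{0,\beta}(\R^n\times\R^n)$, then $u$ is $C^{0,\gamma}$ near $x_0$ for every
\[
\gamma<\min\Big\{1,\max\Big\{\beta,\frac{sp_0+\beta}{p_0-1}\Big\}\Big\},
\]
and also for $\gamma=\beta$ if $\beta(p_0-2)>sp_0$.
\end{enumerate}
Both bounds are optimal for all $n,s,p_0,\beta$. Whenever the bound is less than $1$, there are an exponent satisfying the respective hypothesis, as well as \eqref{eq:P1} and \eqref{eq:P2}, and a bounded weak solution that is not $C^{0,\gamma}$ near $x_0$ for any larger $\gamma$.
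\end{theorem}

For constant $p$, part (i) is due to Brasco, Lindgren and Schikorra \cite{BLS18} and to Garain and Lindgren \cite{GL24}, and we use test functions of the same type. Biswas and Sen \cite{BS25} obtained the exponent $(sp+\beta)/(p-1)$ for equations with constant powers and $C^{0,\beta}$ data, up to the threshold $sp/(p-2)$ when $p>2$. Beyond this threshold we exploit the monotonicity of the exterior integral, as Lee, Ok and Song \cite{LOS26} do in their proof of $C^{1,\alpha}$ regularity for constant $p$. We do not discuss the remaining endpoint cases of Theorem~\ref{thm:optimal}.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the definition of weak solutions and some elementary inequalities. Theorem~\ref{thm:bounded} is proved in Section~\ref{sec:bounded}. In Section~\ref{sec:balls} we construct the intrinsic balls, and in Section~\ref{sec:Cacc} we derive Caccioppoli-type estimates on them. Theorems~\ref{thm:Holder} and~\ref{thm:optimal} are proved in Sections~\ref{sec:Holder} and~\ref{sec:optimal}, respectively.

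\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and collect elementary tools.

\subsection{Weak solutions}
We write
\[
J_p(t)=|t|^{p-2}t,\qquad Df(x,y)=f(x)-f(y),\qquad f_z=f(\cdot+z),\qquad \bar p=p_++1.
\]
In integrals over pairs $(x,y)$ we set $h=x-y$ and often omit the arguments of $p$, $K$ and $Df$. We denote by $f^\ell$ the convolution of $f$ with a standard mollifier supported in $B_\ell$.

\begin{definition}
A measurable function $f:\R^n\to\R$ has \emph{finite energy} if $\int_\Omega\int_{\R^n}|Df|^pK\,\d y\,\d x<\infty$. A \emph{test function} is a bounded function of finite energy with compact support in $\Omega$. A function $u$ of finite energy is a \emph{weak solution} to \eqref{eq:EL} if $\iint J_p(Du)D\varphi\,K=0$ for all test functions $\varphi$.
\end{definition}

This includes minimizers of $\mathcal F$ and the weak solutions of \cite{CK23,Ok23}. Since $\Omega$ is bounded, \eqref{eq:tail} implies
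\begin{equation}\label{eq:far}
\int_{|x-y|\ge\rho}(1+|u(y)|)^{p-1}K\,\d y\le C\rho^{-n-p_+}\quad\text{for a.e. }x\in\Omega\text{ and all }\rho\in(0,1].
\end{equation}

\subsection{Algebraic inequalities}
Let $p\in[p_-,\bar p]$. In this subsection, constants depend only on $p_\pm$. We use Young's inequality in the forms $a^{p-1}b\le\mu a^p+\mu^{-\bar p}b^p$ and $a^{p-1}b\le C_\mu a^p+\mu b^p$, where $a,b\ge0$ and $\mu\in(0,1)$. We also use the standard estimate
\begin{equation}\label{eq:mono}
c(|a|+|b|)^{p-2}\le\frac{J_p(a)-J_p(b)}{a-b}\le C(|a|+|b|)^{p-2},\qquad a\ne b.
\end{equation}

\begin{lemma}\label{lem:alg}
Let $\Psi:\R\to\R$ be nondecreasing and $1$-Lipschitz, and let $u,v,\phi$ be real functions.
\begin{enumerate}[\rm(i)]
\item If $w=\Psi(u-\phi)$, then $2^{-\bar p}|Dw|^p\le J_p(Du)Dw+3|D\phi|^p$.
\item If $w=\Psi(u-v-\phi)$ and $\mu\in(0,1)$, then
\[
|Dw|^p\le C_*\mu^{-1}\big(J_p(Du)-J_p(Dv)\big)Dw+2\mu(|Du|+|Dv|)^p+C\mu^{-3\bar p}|D\phi|^p.
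\]
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that $a:=Dw>0$. Let $b=|D\phi|$.

(i) We have $Du\ge a-b$. If $a\ge2b$, then $J_p(Du)a\ge2^{1-p}a^p$. Otherwise $J_p(Du)a\ge-2b^p$ and $2^{-\bar p}a^p\le b^p$.

(ii) Let $S=|Du|+|Dv|$ and $T=(J_p(Du)-J_p(Dv))a$. If $a\le2b$, then $T\ge-4S^{p-1}b$. If $a>2b$, then $S\ge Du-Dv\ge a/2$ and $T\ge cS^{p-2}a^2$ by \eqref{eq:mono}, so that $a\le\mu S$ or $T\ge c\mu a^p$. In all cases,
\[
a^p\le C_*\mu^{-1}(T+4S^{p-1}b)+\mu S^p+(2b)^p.
\]
Young's inequality with parameter $\mu^2/(4C_*)$ finishes the proof.
\end{proof}

The next inequality is a variant of the one behind the logarithmic lemma of \cite{DCKP16}; see also \cite{Ok23}.

\begin{lemma}\label{lem:logalg}
Let $p_-\le p\le q\le p_+$, $a\ge b>0$ and $\tau_1,\tau_2\in[0,1]$. Then
\[
(a-b)^{p-1}\big(\tau_2^qb^{1-q}-\tau_1^qa^{1-q}\big)\ge a^{p-q}\big(c\,\tau_2^q(\log(a/b))^p-C|\tau_1-\tau_2|^p\big).
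\]
\end{lemma}

\begin{proof}
Let $t=1-b/a$ and $T=t^{p-1}((1-t)^{1-q}-1)$. The left-hand side equals $a^{p-q}(\tau_2^qT-t^{p-1}(\tau_1^q-\tau_2^q))$. Considering $t\le1/2$ and $t>1/2$ separately, we find $T\ge c|\log(1-t)|^p\ge ct^p$. Since $(q-1)p/(p-1)\ge q$, Young's inequality gives
\[
t^{p-1}(\tau_1^q-\tau_2^q)\le Ct^{p-1}\tau_2^{q-1}|\tau_1-\tau_2|+C|\tau_1-\tau_2|^q\le\tfrac12\tau_2^qT+C|\tau_1-\tau_2|^p.\qedhere
\]
\end{proof}

We also need two classical iteration lemmas.

\begin{lemma}[{\cite[Lemmas 7.1 and 6.1]{Giu03}}]\label{lem:iter}\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $0\le Y_{j+1}\le Cb^jY_j^{1+\beta}$ with $b>1$ and $\beta>0$. If $0\le Y_0\le C^{-1/\beta}b^{-1/\beta^2}$, then $Y_j\to0$.
\item Let $W\ge0$ be bounded on $[t_0,t_1]$ and let $M\ge0$, $a>0$. If $W(t)\le\frac12W(t')+M(t'-t)^{-a}$ for all $t_0\le t<t'\le t_1$, then $W(t_0)\le C(a)M(t_1-t_0)^{-a}$.
\end{enumerate}
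\end{lemma}

\section{Local boundedness}\label{sec:bounded}

In this section we prove Theorem~\ref{thm:bounded}. By \eqref{eq:T0}, there is a set of jumps of positive measure on which $p$ is almost maximal, uniformly in the position. These jumps produce an absorption term of almost maximal degree, which compensates for the lack of a suitable Sobolev inequality.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
It suffices to bound $u$ from above near a given point, which we take to be the origin. Set
\[
\theta=\frac{p_--1}{4(n+p_+)},\qquad b=\frac{\theta(1-s_+)}2,
\]
and fix $\eps\in(0,\theta)$ such that $(1+\eps)(t+3\eps)\le t+b$ for all $t\in[1,p_+]$. Choose $R\le1/2$ with $B_{2R}\subset\Omega$ and $\omega_p(2R)\le\eps$. Define
\[
q=\esssup_{|h|<R}p(\tfrac h2,-\tfrac h2)-2\eps,\qquad\Sigma=\{h\in B_R:p(\tfrac h2,-\tfrac h2)>q+\eps\}.
\]
Then $q-1\ge(p_--1)/2$ and $|\Sigma|>0$. For $x\in B_R$ we have $p(x,x-h)\le q+3\eps$ for a.e.\ $h\in B_R$, and $p(x,x-h)\ge q$ for $h\in\Sigma$.

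Fix $k_0\ge1$ with $|B_{2R}\cap\{|u|>k_0\}|\le|\Sigma|/2$. For each $x\in B_R$, the set $\Sigma_x=\{y\in x-\Sigma:|u(y)|\le k_0\}$ has measure at least $|\Sigma|/2$, and $K(x,\cdot)\ge\Lambda^{-1}$ on it. Since $u$ has finite energy, it follows that $u\in L^q(B_R)$.

Let $k\ge2k_0$. The constants below do not depend on $k$. Put $\phi(x)=k(R-|x|)^{-1/\eps}$ in $B_R$ and $\phi=+\infty$ elsewhere. For $x\in B_R$ let $\rho(x)=\frac12\phi(x)^{-\theta}$, which is at most $\frac12(R-|x|)$. We call a pair $(x,y)$ \emph{near} if $|h|<\rho(x)$, and \emph{far} otherwise. Near pairs satisfy $|D\phi|\le C\phi(x)^{1+\eps}|h|$. Together with \eqref{eq:far}, this gives
\begin{equation}\label{eq:nearfar}
\begin{split}
\int_{|h|<\rho(x)}|D\phi|^pK\,\d y&\le C\phi(x)^{(1+\eps)(q+3\eps)}\rho(x)^{1-s_+}\le C\phi(x)^{q-b},\\
\int_{|h|\ge\rho(x)}(1+|u(y)|)^{p-1}K\,\d y&\le C\phi(x)^{(q-1)/2}.
\end{split}
\end{equation}

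For $t\in[1,2]$ and $l\ge1$ define
\[
A(t)=\{u>t\phi\},\qquad Y(t)=\int_{A(t)}\phi^{q-b}\,\d x,\qquad w=\min\{(u-t\phi)_+,l\}.
\]
Note that $\int_{A(t)}\phi^q\le\int_{B_R\cap\{u>k\}}u^q<\infty$. By symmetry, it is enough to integrate over the pairs with $Dw>0$, and these satisfy $x\in A(t)$. We have $Dw\le|Du|+2|D\phi|$ for near pairs and $Dw\le l$ for far pairs. Hence $w$ is a test function by \eqref{eq:nearfar}.

Let $T=J_p(Du)Dw$. For near pairs, Lemma~\ref{lem:alg}(i) gives $T_-\le C|D\phi|^p$. For far pairs we have $T_-\le|u(y)|^{p-1}w(x)$, because $u(x)>0$. The equation and \eqref{eq:nearfar} therefore yield
\[
\iint T_+K=\iint T_-K\le CY(t)+C\int_{A(t)}w\phi^{(q-1)/2}.
\]
If $x\in A(t)$ and $y\in\Sigma_x$, then $w(y)=0$ and $Du\ge\phi(x)/2\ge1$. Thus the left-hand side is at least $c\int_{A(t)}w\phi^{q-1}$. Since $\phi\ge k$, the last term can be absorbed when $k$ is large, and we obtain
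\begin{equation}\label{eq:absorb}
\iint T_+K+\int_{A(t)}w\phi^{q-1}\le CY(t).
\end{equation}
Let $t<t'\le2$. Letting $l\to\infty$, we get $\int_{A(t')}\phi^q\le C(t'-t)^{-1}Y(t)$.

Next take $l=1$. Lemma~\ref{lem:alg}(i) for near pairs, the bound $Dw\le1$ for far pairs, \eqref{eq:nearfar} and \eqref{eq:absorb} give $\iint|Dw|^pK\le CY(t)$. Let $x\in A(t')$, so that $w(x)\ge t'-t$. The ball with center $x$ and volume $2|A(t)|$ has radius at most $1$, and $w$ vanishes on at least half of it. Hence
\[
\int|Dw|^pK\,\d y\ge c(t'-t)^{p_+}|A(t)|^{-s_-/n}.
\]
As $|A(t)|\le Y(t)$, it follows that $|A(t')|\le C(t'-t)^{-p_+}Y(t)^{1+s_-/n}$. By H\"older's inequality,
\[
Y(t')\le\Big(\int_{A(t')}\phi^q\Big)^{1-b/q}|A(t')|^{b/q}\le C(t'-t)^{-p_+}Y(t)^{1+\frac{bs_-}{nq}}.
\]
Since $Y(1)\to0$ as $k\to\infty$, Lemma~\ref{lem:iter}(i) with $Y_j=Y(2-2^{-j})$ gives $Y(2)=0$ for large $k$. Thus $u\le2\phi$ a.e.\ in $B_R$.
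\end{proof}

\section{Intrinsic balls}\label{sec:balls}

In this section we construct balls on which a De Giorgi iteration can be carried out. Throughout Sections~\ref{sec:balls}--\ref{sec:Holder} we assume \eqref{eq:T1}. The \emph{data} are $n$, $s_\pm$, $p_\pm$, $\max\{\Lambda,2\}$ and $\max\{L,1\}$. Unless stated otherwise, constants depend only on the data. We fix the exponents
\begin{equation*}
\sigma=\frac{s_-}2,\quad a=\frac{4\bar p}\sigma,\quad Q=\frac{\bar p+1}{1-s_+},\quad N=aQ,\quad d=an+1,\quad A=(n+2\bar p)d+1.
\end{equation*}

\subsection{Freezing the position}
Let $r>0$ be sufficiently small, with $B_{2r}\subset\Omega$ after a translation. Let $H\in[r,1/r]$; this number will bound the oscillation of the solution. Set
\[
k(x,y)=H^{p(x,y)}K(x,y)\mathbf 1_{\{|h|<r\}},\qquad\cA(f,\varphi)=\iint J_p(Df)D\varphi\,k,\qquad\cE(f)=\cA(f,f).
\]
For small $r$ we have $k\le|h|^{-n-2\bar p}$. Moreover, if $0<\ell\le r$, then
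\begin{equation}\label{eq:tiny}
\int_{|h|\le\ell^Q}(|h|/\ell)^pk\,\d y\le Cr^{-p_+}\ell^{Q(1-s_+)-1}\le Cr\le1.
\end{equation}

\begin{lemma}\label{lem:freeze}
There are even Borel functions $P:B_r\to[p_-,\bar p]$ and $\kappa:B_r\to[0,\infty)$ and a number $0\le\omega\le CL/\log(1/r)$ such that
\begin{gather}
t^{P(h)-1}\kappa(h)\le t^{p(x,y)-1}k(x,y)\le\Lambda^2|h|^{-\omega}t^{P(h)-1}\kappa(h)+1,\label{eq:compare}\\
t^{P(h)}\kappa(h)\ge(rt)^{\bar p}|h|^{-n-\sigma}\label{eq:crude}
\end{gather}
for all $t\in[0,1]$ and all $x,y\in B_{2r}$ with $0<|h|<r$.
\end{lemma}

\begin{proof}
Let $\omega_0=\omega_p(2r)+\omega_s(2r)\le2L/\log(1/r)$ and
\[
P(h)=p(\tfrac h2,-\tfrac h2)+\omega_0,\qquad\kappa(h)=\Lambda^{-1}|h|^{\bar p\omega_0}\,\big(H^p|h|^{-n-sp}\big)\big|_{(h/2,-h/2)}.
\]
The values of $p$ at $(x,y)$ and at $(h/2,-h/2)$ differ by at most $\omega_0$, and those of $sp$ by at most $p_+\omega_0$. Since $H^{\pm1}\le1/|h|$, we get
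\[
P-2\omega_0\le p\le P,\qquad\kappa\le k\le\Lambda^2|h|^{-2\bar p\omega_0}\kappa.
\]
This gives the first inequality in \eqref{eq:compare}. Let $N_1=(n+2\bar p)/(p_--1)$. If $t\le|h|^{N_1}$, then $t^{p-1}k\le1$. Otherwise $t^{p-P}\le|h|^{-2N_1\omega_0}$. So the second inequality holds with $\omega=2(\bar p+N_1)\omega_0$. Finally, \eqref{eq:crude} holds as soon as $r\le1/\Lambda$ and $\bar p\omega_0\le\sigma$.
\end{proof}

For $\rho\ge0$ we define the translation invariant forms
\[
\cA_\rho(f,\varphi)=\iint_{\rho<|h|<r}J_{P(h)}(Df)D\varphi\,\kappa(h),\qquad\cE_\rho(f)=\cA_\rho(f,f).
\]
By \eqref{eq:compare}, we have $\cE_\rho(f)\le\cE(f)$ whenever $0\le f\le1$ and $f$ vanishes outside $B_r$.

\subsection{Gauges}

\begin{definition}
A \emph{gauge} is a continuous, even, subadditive function $\eta:\R^n\to[0,\infty)$ with $\eta(0)=0$. Its \emph{ball} and its \emph{cost} are
\[
U(\eta)=\{\eta<1\},\qquad\cC(\eta)=\sup_{x\in B_r}\int\min\{\eta(x-y),1\}^{p(x,y)}k(x,y)\,\d y.
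\]
\end{definition}

Gauges satisfy $|D\eta|\le\eta(h)$. Maxima and positive multiples of gauges are gauges, and so is $\min\{\eta,1\}$. We have $\cC(\max\{\eta,\eta'\})\le\cC(\eta)+\cC(\eta')$ and $\cC(t\eta)\le t^{p_+}\cC(\eta)$ for $t\ge1$. The cost does not increase when $H$ decreases.

Here is the basic example. If $0\le f\le1$ and $|\{f>0\}|\le m$, where $0<m<\infty$, then
\begin{equation}\label{eq:Jensen}
\xi(z)=\frac{\|f_z-f\|_{L^1}}{2m}\quad\text{is a gauge with}\quad\xi\le1\quad\text{and}\quad\int_{\rho<|h|<r}\xi^P\kappa\,\d h\le\frac{\cE_\rho(f)}{2m}.
\end{equation}
This follows from Jensen's inequality, since $f_h-f$ vanishes outside a set of measure $2m$.

\begin{lemma}\label{lem:Euclid}
Let $\xi\le1$ be a gauge and let $|z|\le\ell\le r/4$. Then
\[
\xi(z)\le\frac Cr\Big(\ell^\sigma\int_{\ell<|h|<r}\xi^P\kappa\,\d h\Big)^{1/\bar p}.
\]
In particular, if $T\ge1/r$, $\ell=T^{-a}$ and the integral is at most $T$, then $\xi\le1/T$ in $B_\ell$.
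\end{lemma}

\begin{proof}
Average the inequality $\xi(z)\le\xi(h)+\xi(h+z)$ over $2\ell<|h|<3\ell$, and use H\"older's inequality and \eqref{eq:crude}. In the special case, the bound is at most $CT^{-2}$, which is at most $1/T$ for small $r$.
\end{proof}

\begin{definition}
A pair $(\eta,\lambda)$ is \emph{admissible} if $\eta$ is a gauge, $\eta(z)\ge|z|/r$ for all $z$, and $\max\{\cC(\eta),1/r\}\le\lambda<\infty$. We set
\[
\Phi(\eta,\lambda)=\lambda^d|U(\eta)|/|B_1|.
\]
A \emph{refinement} of $(\eta,\lambda)$ is an admissible pair $(\eta',\lambda')$ with $\eta'\ge\eta$ and $\lambda'\ge\lambda$. An admissible pair is \emph{extremal} if $\Phi(\eta',\lambda')\ge\frac12\Phi(\eta,\lambda)$ for all its refinements.
\end{definition}

Let $(\eta,\lambda)$ be admissible. By \eqref{eq:compare}, Lemma~\ref{lem:Euclid} applies to $\min\{\eta,1\}$ with $T=\lambda$. Hence
\begin{equation}\label{eq:inner}
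\eta\le1/\lambda\ \text{ in }B_{\lambda^{-a}},\qquad B_{\lambda^{-a}}\subset U(\eta)\subset B_r,\qquad\Phi(\eta,\lambda)\ge\lambda.
\end{equation}
In particular, the infimum of $\Phi$ over all refinements is positive. Choosing a refinement that almost attains it, we see that
\begin{equation}\label{eq:exists}
\text{every admissible pair has an extremal refinement on which $\Phi$ is not larger.}
\end{equation}

From now until the end of the proof of Lemma~\ref{lem:growth}, we fix an extremal pair $(\eta,\lambda)$ with $\lambda\le r^{-A}$, and we write
\[
V=|U(\eta)|,\qquad U_t=\{\eta<t\}.
\]
The next lemma says that a function of moderate energy is almost invariant under translations from the ball of a gauge of moderate cost.

\begin{lemma}\label{lem:gauge}
Let $E\ge2$, $m>0$ and $0\le\rho\le(E\lambda)^{-N}$. Suppose that $0\le f\le1$, $|\{f>0\}|\le m$ and $\cE_\rho(f)\le E\lambda m$. Then there is a gauge $\zeta$ with $\cC(\zeta)\le CE^{\bar p+1}\lambda$ such that
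\[
\|f_z-f\|_{L^1}\le4m/E\quad\text{for all }z\in U(\zeta).
\]
\end{lemma}

\begin{proof}
Let $T=E\lambda$ and $\ell=T^{-a}$, so that $\rho\le\ell^Q\le\ell$. Let $\xi$ be the gauge in \eqref{eq:Jensen}. By Lemma~\ref{lem:Euclid}, $\xi\le1/T$ in $B_\ell$. The function
\[
\tilde\xi(z)=\inf_{w\in\R^n}\big(\xi(z-w)+|w|/\ell\big)
\]
is a gauge with $\tilde\xi(z)\le\min\{\xi(z),|z|/\ell\}$. Considering $|w|<\ell$ and $|w|\ge\ell$ separately, we get $\tilde\xi\ge\xi-1/T$. We use \eqref{eq:tiny} for $|h|\le\ell^Q$, and \eqref{eq:compare} and \eqref{eq:Jensen} for $|h|>\ell^Q$, to obtain
\[
\cC(\tilde\xi)\le1+\Lambda^2T^{N\omega}T+|B_r|\le CE^2\lambda.
\]
Here we used that $N\omega\le1$ for small $r$, and that $\lambda^{N\omega}\le r^{-AN\omega}\le C$. The gauge $\zeta=E\tilde\xi$ has the required properties.
\end{proof}

\subsection{A Faber--Krahn inequality and the De Giorgi iteration}

\begin{lemma}\label{lem:FK}
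There are $\theta,\nu_*\in(0,1)$ with the following property. Let $0<\nu\le\nu_*$ and $0\le\rho\le(\nu/\lambda)^N$. If $0\le f\le1$, $|\{f>0\}|\le\nu V$ and $\cE_\rho(f)\le\nu^{1-\theta}\lambda V$, then $\int f\le4\nu^{1+\theta}V$.
\end{lemma}

\begin{proof}
Let $\theta=1/(2(\bar p+1)d+2)$, $E=\nu^{-\theta}$, $m=\nu V$ and $S=\{f>0\}$. For small $\nu$ we have $2\le E\le1/\nu$, so Lemma~\ref{lem:gauge} provides a gauge $\zeta$. Suppose that $\int f>4m/E$. Since
\[
\|f_z-f\|_{L^1}\ge2\int f-2|S\cap(S-z)|,
\]
every $z\in U(\zeta)$ satisfies $|S\cap(S-z)|\ge2m/E$. On the other hand, $\int|S\cap(S-z)|\,\d z=|S|^2\le m^2$. Hence $|U(\zeta)|\le Em/2$. The pair $(\max\{\eta,\zeta\},CE^{\bar p+1}\lambda)$ is a refinement of $(\eta,\lambda)$, so extremality gives
\[
V\le(CE^{\bar p+1})^dE\nu V=C^d\nu^{1/2}V.
\]
This is false for small $\nu$.
\end{proof}

\begin{lemma}\label{lem:DG}
For every $C_1\ge1$ there is $\nu_0\in(0,1)$, depending only on $C_1$ and the data, with the following property. Let $g\le1$ be measurable on $\R^n$, and let $\tau\ge0$ and $0\le\rho\le(\tau/\lambda)^N$. Suppose that $|\{g>0\}|\le\nu_0V$ and
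\begin{equation}\label{eq:DG}
\cE_\rho((g-t')_+)\le C_1(t'-t)^{-C_1}\lambda\big(|\{g>t\}|+\tau V\big)\quad\text{for }0\le t<t'\le\tfrac12.
\end{equation}
Then $|\{g\ge1/2\}|\le\tau V$.
\end{lemma}

\begin{proof}
Let $b=2^{(C_1+\bar p)/\theta}$. Choose $\nu_0\le\nu_*$ with $\nu_0^{-\theta}\ge\max\{4b,\,2C_18^{C_1+\bar p}\}$, and set $\nu_j=\nu_0b^{-j}$ and $t_j=(1-2^{-j})/2$. Suppose that $|\{g>t_j\}|\le\nu_jV$ and $\nu_j\ge\tau$. The function
\[
f=\min\{1,2^{j+3}(g-t_j-2^{-j-3})_+\}
\]
equals $1$ on $\{g>t_{j+1}\}$. By \eqref{eq:DG},
\[
\cE_\rho(f)\le2C_12^{(j+3)(C_1+\bar p)}\nu_j\lambda V\le\nu_j^{1-\theta}\lambda V.
\]
Lemma~\ref{lem:FK} gives $|\{g>t_{j+1}\}|\le4\nu_j^{1+\theta}V\le\nu_{j+1}V$. The induction continues until $\nu_j<\tau$, or indefinitely if $\tau=0$. In both cases the assertion follows.
\end{proof}

\section{Caccioppoli-type estimates}\label{sec:Cacc}

In this section we derive energy estimates on the ball $U(\eta)$. Let $v:\R^n\to[0,1]$ be a function of finite energy such that, for some $\eps_0\in(0,1]$,
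\begin{equation}\label{eq:v}
|\cA(v,\varphi)|\le\eps_0\lambda\|\varphi\|_{L^1}\quad\text{for all test functions $\varphi$ vanishing outside }U(\eta).
\end{equation}
Note that $1-v$ has the same properties. We use the cutoff functions
\[
\chi=\min\{1,(4-4\eta)_+\},\qquad\chi_0=\min\{1,(2-8\eta)_+\}.
\]
Thus $\chi=1$ in $U_{3/4}$ and $\chi=0$ outside $U_1$, while $\chi_0=1$ in $U_{1/8}$ and $\chi_0=0$ outside $U_{1/4}$. Since $\cC(\eta)\le\lambda$,
\begin{equation}\label{eq:cutoff}
\int(|D\chi|^p+|D\chi_0|^p)k\,\d y\le C\lambda\quad\text{for all }x\in B_r.
\end{equation}
We will also use that, if $0\le\phi\le1$ and $\phi(x)=1$, then
\begin{equation}\label{eq:Dv}
|Dv|\le|D(\phi-v)_+|+|D\phi|\quad\text{at }(x,y)\text{ for all }y.
\end{equation}
Indeed, $(\phi-v)_+$ equals $1-v$ at $x$, and it differs from $1-v$ by at most $1-\phi(y)$ at $y$.

\begin{lemma}\label{lem:Cacc}
Let $\phi:\R^n\to[-1,1]$ be nonpositive outside $U(\eta)$, with $\int_{B_r}\int|D\phi|^pk<\infty$, and let $w=(\phi-v)_+$. Then
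\begin{equation}\label{eq:Cacc}
\cE(w)\le C\int_{\{w>0\}}\int|D\phi|^pk\,\d y\,\d x+C\eps_0\lambda\int w.
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\cE((\chi-v)_+)+\int_{U_{3/4}}\int|Dv|^pk\,\d y\,\d x\le C\lambda V.
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ is a test function. Apply Lemma~\ref{lem:alg}(i) to $-v$ and $-\phi$, integrate over the pairs with $Dw\ne0$, and use \eqref{eq:v}. This gives \eqref{eq:Cacc}. Then \eqref{eq:energy} follows from \eqref{eq:cutoff} and \eqref{eq:Dv}.
\end{proof}

Let $q_1$ and $q_2$ be the infimum and the supremum of $p$ over $B_{2r}\times B_{2r}$. The next estimate will be used in case (a) of Theorem~\ref{thm:Holder}.

\begin{lemma}\label{lem:log}
Let $\delta\in(0,1/8]$ satisfy $\delta^{q_1-q_2}\le2$ and $\eps_0\le\delta^{p_+}$. Then
\[
\int_{U_{3/4}}\int_{U_{3/4}}|D\log(v+\delta)|^pk\le C\lambda V.
\]
\end{lemma}

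\begin{proof}
For $\varphi=\chi^{q_2}(v+\delta)^{1-q_2}$, assumption \eqref{eq:v} gives $-\cA(v,\varphi)\le\lambda V$. By symmetry we may restrict to pairs with $v(x)\ge v(y)$ that have a point in $U(\eta)$. To these we apply Lemma~\ref{lem:logalg} with $q=q_2$, with the numbers $v(x)+\delta\ge v(y)+\delta$, and with $\tau_1=\chi(x)$, $\tau_2=\chi(y)$. Since $(v(x)+\delta)^{p-q_2}\in[1/2,2]$, the assertion follows from \eqref{eq:cutoff}.
\end{proof}

In case (b) we use instead that $v$ almost solves a translation invariant equation. The two sides of \eqref{eq:compare} are not comparable for very short jumps, so these jumps have to be removed.

\begin{lemma}\label{lem:frozen}
Let $\tau\in(0,1)$. Suppose that $L$, $\Lambda-1$, $\eps_0$ and $r$ are sufficiently small, depending on $\tau,n,s_\pm,p_\pm$. Then there is $\rho\in(0,(\tau/\lambda)^N]$ such that
\[
|\cA_\rho(v,\varphi)|\le\tau\big(\lambda V+\cE_0(\varphi)\big)
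\]
for all measurable $\varphi:\R^n\to[0,1]$ vanishing outside $U_{1/2}$.
\end{lemma}

\begin{proof}
Let $\mu\in(0,1)$ and $m\in\N$ be chosen later. Set
\[
Q_1=(n+2\bar p+2)\bar p/\sigma,\qquad\rho_0=r^{(A+1)N},\qquad\rho_{i+1}=\rho_i^{2QQ_1}.
\]
If $r\le\tau$, then $\rho_0\le(\tau/\lambda)^N$. By \eqref{eq:energy} there is $i<m$ such that $\rho=\rho_i$ and $\rho'=\rho_{i+1}$ satisfy
\begin{equation}\label{eq:gap}
\int_{U_{3/4}}\int_{\rho'<|h|\le\rho}|Dv|^pk\,\d y\,\d x\le C\lambda V/m.
\end{equation}
Since $\rho_m^{-\omega}\le\exp(C(m)L)$, for small $L$ and $\Lambda-1$ we have
\begin{equation}\label{eq:close}
\Lambda^2|h|^{-\omega}\le1+\mu\quad\text{for }|h|>\rho'.
\end{equation}

We may assume that $Z:=\lambda V+\cE_0(\varphi)$ is finite. Note that $V\le rZ$. Let $\ell=\rho^{Q_1}$. By \eqref{eq:inner}, the mollification $\varphi^\ell$ vanishes outside $U_{3/4}$. It satisfies $|D\varphi^\ell|\le|h|/\ell^2$, and $\cE_0(\varphi^\ell)\le\cE_0(\varphi)$ by Jensen's inequality. From \eqref{eq:Jensen} and Lemma~\ref{lem:Euclid} we get $\|\varphi-\varphi^\ell\|_{L^1}\le Cr^{-1}\ell^{\sigma/\bar p}Z$. Hence
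\[
|\cA_\rho(v,\varphi-\varphi^\ell)|\le C\rho^{-n-2\bar p}\|\varphi-\varphi^\ell\|_{L^1}\le CrZ.
\]
Also $|\cA(v,\varphi^\ell)|\le\eps_0Z$ by \eqref{eq:v}. It remains to estimate $\cA(v,\varphi^\ell)-\cA_\rho(v,\varphi^\ell)$. Only pairs with a point in $U_{3/4}$ contribute, and we use Young's inequality in three ranges.
\begin{itemize}
\item The range $|h|\le\rho'=(\ell^2)^Q$ contributes at most $C\mu\lambda V+C_\mu V$, by \eqref{eq:energy} and \eqref{eq:tiny}.
\item The range $\rho'<|h|\le\rho$ contributes at most $C_\mu\lambda V/m+C\mu Z$, by \eqref{eq:gap}, \eqref{eq:compare} and \eqref{eq:close}.
\item For $|h|>\rho$, the two integrands differ by at most $(\mu|Dv|^{P-1}\kappa+1)|D\varphi^\ell|$, by \eqref{eq:compare} and \eqref{eq:close}. In view of \eqref{eq:energy}, this range contributes at most $C\mu Z+CV$.
\end{itemize}
Altogether, $|\cA_\rho(v,\varphi)|\le(\eps_0+C\mu+C_\mu/m+C_\mu r)Z$. We choose first $\mu$, then $m$, and then the remaining parameters.
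\end{proof}

\section{H\"older estimate}\label{sec:Holder}

We now prove Theorem~\ref{thm:Holder} by means of a growth lemma. We assume (a) or (b), where $\eps_*$ will be fixed in the proof of Lemma~\ref{lem:growth}. In case (a) we have $q_2-q_1\to0$ as $r\to0$, locally uniformly with respect to the center of $B_r$.

The first step compares $v$ with a translate. If the two are close outside a set of small fixed density, then they are near opposite ends of $[0,1]$ only on a set of arbitrarily small density.

\begin{lemma}\label{lem:sep}
There is $\nu_1\in(0,1)$, depending only on the data, such that for every $\tau\in(0,1)$ the following holds. Let $\delta=\exp(-1/\tau)/8$ in case {\rm(a)} and $\delta=1/8$ in case {\rm(b)}. Let $\eps_0$, and in case {\rm(b)} also $\eps_*$, be small in terms of $\tau$ and the data, and let $r$ be sufficiently small. If $v$ satisfies \eqref{eq:v}, $z\in U_{1/4}$ and
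\begin{equation}\label{eq:sepass}
|U_{1/4}\cap\{v_z-v>1/4\}|\le\nu_1V,
\end{equation}
then
\begin{equation}\label{eq:sep}
|U_{1/8}\cap\{v\le\delta\}\cap\{v_z\ge1-\delta\}|\le\tau V.
\end{equation}
\end{lemma}

\begin{proof}
We construct a function $g\le1$ that is positive only on the set in \eqref{eq:sepass} and is at least $1/2$ on the set in \eqref{eq:sep}. We show that it satisfies \eqref{eq:DG} with $C_1$ independent of $\tau$. The assertion then follows from Lemma~\ref{lem:DG}. Note that $U_{1/4}+z\subset U_{1/2}$.

\emph{Case} (a). Let
\[
F(t)=\min\Big\{1,\tau\Big(\log\frac1{4(t+\delta)}\Big)_+\Big\},\qquad g=\min\{F(v),F(1-v_z),\chi_0\}.
\]
Since $F=1$ on $[0,\delta]$ and $F=0$ on $[1/4,1]$, the function $g$ has the two stated pointwise properties. Let $x\in U_{1/4}$. If $y\notin U_{1/4}$, then $|Dg|\le|D\chi_0|$. If $y\in U_{1/4}$, then $|Dg|\le\max\{|DF(v)|,|DF(1-v_z)|,|D\chi_0|\}$. For small $r$ and $\eps_0$, Lemma~\ref{lem:log} applies to $v$ and $1-v$. By a translation and \eqref{eq:compare},
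\[
\int_{U_{1/4}}\int_{U_{1/4}}\big(|DF(v)|^P+|DF(1-v_z)|^P\big)\kappa\le C\tau\lambda V.
\]
Together with \eqref{eq:cutoff}, this gives $\cE_0((g-t)_+)\le C\lambda(|\{g>t\}|+\tau V)$ for $t\ge0$. Thus \eqref{eq:DG} holds with $\rho=0$.

\emph{Case} (b). The function $g=v_z-v+\chi_0-5/4$ has the two pointwise properties. Let $\rho$ be given by Lemma~\ref{lem:frozen}. By translation invariance, the conclusion of that lemma holds for both $v$ and $v_z$ if $\varphi$ vanishes outside $U_{1/4}$. For $t\in[0,1/2]$ define
\[
W(t)=\cE_\rho((g-t)_+),\qquad X(t)=\int_{\{g>t\}}\int_{\rho<|h|<r}\big(|Dv|^P+|Dv_z|^P\big)\kappa\,\d y\,\d x.
\]
By \eqref{eq:compare}, \eqref{eq:cutoff} and \eqref{eq:energy}, we have $\cE_0((g-t)_+)\le C\lambda V$.

Let $0\le t<t'\le1/2$ and $w=(g-t')_+$. By Lemma~\ref{lem:frozen}, $|\cA_\rho(v_z,w)-\cA_\rho(v,w)|\le C\tau\lambda V$. Integrating Lemma~\ref{lem:alg}(ii) over the pairs with $Dw\ne0$, we obtain for every $\mu\in(0,1)$
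\begin{equation}\label{eq:W}
W(t')\le C\mu X(t')+C\mu^{-3\bar p}\lambda\big(|\{g>t\}|+\tau V\big).
\end{equation}
To bound $X(t')$, we use $\phi=\min\{1,(g-t)_+/(t'-t)\}$ as a cutoff function. The function $f=(\phi-v)_+$ vanishes outside $U_{1/4}$ and satisfies $\cE_0(f)\le C(t'-t)^{-\bar p}\lambda V$. Lemmas~\ref{lem:alg}(i) and~\ref{lem:frozen} give
\[
2^{-\bar p}\cE_\rho(f)\le-\cA_\rho(v,f)+3\cE_\rho(\phi)\le C(t'-t)^{-\bar p}(W(t)+\tau\lambda V).
\]
The same holds with $v_z$ in place of $v$. Since $\phi=1$ on $\{g>t'\}$, inequality \eqref{eq:Dv} yields
\[
X(t')\le C(t'-t)^{-\bar p}(W(t)+\tau\lambda V).
\]
Choosing $\mu=c(t'-t)^{\bar p}$ with small $c$ in \eqref{eq:W}, we arrive at
\[
W(t')\le\tfrac12W(t)+C(t'-t)^{-3\bar p^2}\lambda\big(|\{g>t\}|+\tau V\big).
\]
Lemma~\ref{lem:iter}(ii), applied to $W(-\,\cdot\,)$ on $[-t',-t]$, gives \eqref{eq:DG}.
\end{proof}

We can now prove the growth lemma.

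\begin{lemma}\label{lem:growth}
There are $\delta,\eps_0\in(0,1)$ and $C_0\ge1$, depending only on the data, with the following property for sufficiently small $r$. If $v$ satisfies \eqref{eq:v}, then there is a gauge $\eta'\ge\eta$ with $\cC(\eta')\le C_0\lambda$ such that
\[
v\ge\delta/2\ \text{ a.e. in }U(\eta')\qquad\text{or}\qquad v\le1-\delta/2\ \text{ a.e. in }U(\eta').
\]
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, we may apply Lemma~\ref{lem:gauge} to $f=(\chi-v)_+$ with $m=V$, $\rho=0$ and some $E\ge16/\nu_1$ depending only on the data. Let $\zeta$ be the resulting gauge. Since $f=1-v$ in $U_{3/4}$, every $z\in U_{1/4}\cap U(\zeta)$ satisfies $\int_{U_{1/4}}|v_z-v|\le4V/E$, and hence \eqref{eq:sepass}.

Let $\hat\eta=\max\{8\eta,2\zeta\}$. Then $\cC(\hat\eta)\le C\lambda$ and $U(\hat\eta)\subset U_{1/8}$. The difference of any two points of $U(\hat\eta)$ lies in $U_{1/4}\cap U(\zeta)$. Let $\tau\in(0,1)$ be chosen below, and let $\delta$ and $\eps_0\le\delta^{p_+}$ be as in Lemma~\ref{lem:sep}. Integrating \eqref{eq:sep} over $z\in U_{1/4}\cap U(\zeta)$, we get
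\[
|U(\hat\eta)\cap\{v\le\delta\}|\cdot|U(\hat\eta)\cap\{v\ge1-\delta\}|\le\tau V^2.
\]
Replacing $v$ by $1-v$ if necessary, we may assume that the first factor is at most $\sqrt\tau\,V$.

Let $\hat\chi=\min\{1,(2-2\hat\eta)_+\}$ and $g=\hat\chi-v/\delta$. Then $|\{g>0\}|\le\sqrt\tau\,V$. For $t\in[0,1/2]$, estimate \eqref{eq:Cacc} with $\phi=\delta(\hat\chi-t)$ gives
\[
\delta^{q_2}\cE((g-t)_+)\le C(\delta^{q_1}+\eps_0)\lambda|\{g>t\}|.
\]
We have $\delta^{q_1-q_2}\le8^{p_+}$, in case (a) because $r$ is small and in case (b) because $\delta=1/8$. Therefore
\[
\cE_0((g-t)_+)\le C_1\lambda|\{g>t\}|,
\]
where $C_1\ge1$ depends only on the data, and not on $\tau$. Let $\nu_0$ be the number from Lemma~\ref{lem:DG} for this $C_1$, and choose $\tau=\nu_0^2$. This fixes $\delta$, $\eps_0$ and $\eps_*$. Lemma~\ref{lem:DG}, applied with its parameters $\tau$ and $\rho$ equal to zero, shows that $g<1/2$ a.e. Thus $v\ge\delta/2$ a.e.\ in $U(2\hat\eta)$, and we take $\eta'=2\hat\eta$.
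\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
By Theorem~\ref{thm:bounded}, $u$ is locally bounded. Fix a compact subset of $\Omega$, and let $I_0$ be a closed interval of length $H_0\ge1$ containing the values of $u$ in a neighborhood of it. We take an arbitrary point of the compact set as the origin. Let $r$ be sufficiently small, independently of this point; in particular $H_0\le1/r$.

Let $M\ge2^{p_+}$ be a constant to be fixed. Set $C_2=(C_0M)^d$ and $H_j=(1-\delta/2)^jH_0$, and let $j_0$ be the largest integer with $C_2^{j_0}\le1/r$. Then $H_j\in[r,1/r]$ for $j\le j_0$. For these $j$ we construct pairs $(\eta_j,\lambda_j)$, admissible for $H=H_j$, and closed intervals $I_j$ of length $H_j$ such that
\begin{equation}\label{eq:induction}
u\in I_j\ \text{ a.e. in }U(\eta_j),\qquad\Phi(\eta_j,\lambda_j)\le C_2^jr^{1-A},
\end{equation}
and such that $\eta_{j+1}\ge\eta_j$ and $\lambda_{j+1}\ge2\lambda_j$. We start with $\eta_0(z)=|z|/r$ and $\lambda_0=r^{-n-2\bar p}$. This pair is admissible because $\cC(\eta_0)\le Cr^{-2p_+}$, and it satisfies \eqref{eq:induction} by the definition of $A$.

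Suppose that the construction has been carried out up to $j<j_0$, and let $H=H_j$. By \eqref{eq:exists} and \eqref{eq:inner}, the admissible pair $(2\eta_j,M\lambda_j)$ has an extremal refinement $(\eta,\lambda)$ with
\begin{equation}\label{eq:Phi}
\lambda\le\Phi(\eta,\lambda)\le M^dC_2^jr^{1-A}\le r^{-A}.
\end{equation}
Let $\bar u$ be the truncation of $u$ to $I_j$ and let $v=(\bar u-\min I_j)/H_j$. We verify \eqref{eq:v}.

Let $\varphi$ be a test function vanishing outside $U(\eta)$. We have $\cA(v,\varphi)=H_j\iint_{|h|<r}J_p(D\bar u)D\varphi\,K$. Moreover, $\bar u=u$ a.e.\ in $U(\eta_j)$, and $|J_p(Du)-J_p(D\bar u)|\le|Du|^{p-1}$ everywhere. Subtracting the equation for $u$, we get
\[
|\cA(v,\varphi)|\le2\int|\varphi(x)|\Big(\int_{|h|\ge r}+\int_{|h|<r,\ y\notin U(\eta_j)}\Big)H_j|Du|^{p-1}K\,\d y\,\d x.
\]
By \eqref{eq:far}, the first inner integral is at most $\lambda_0$ for small $r$. For $y$ in the second one, let $i\le j$ be the smallest index with $y\notin U(\eta_i)$. Then $|Du|\le2H_i$, by \eqref{eq:induction} if $i\ge1$ and by the choice of $I_0$ if $i=0$. Also $\eta_i(x-y)\ge1/2$, because $\eta_i(x)<1/2$. Hence
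\[
H_j|Du|^{p-1}\le4^{p_+}H_i^p\min\{\eta_i(x-y),1\}^p.
\]
So the second inner integral is at most $4^{p_+}\sum_{i\le j}\lambda_i\le4^{\bar p}\lambda_j$. Since $\lambda\ge M\lambda_j$, we obtain \eqref{eq:v} with $M=4^{\bar p+1}/\eps_0$.

Lemma~\ref{lem:growth} now provides a gauge $\eta_{j+1}=\eta'$ and an interval $I_{j+1}$. We set $\lambda_{j+1}=C_0\lambda$. The new pair is admissible for $H_j$, and hence for $H_{j+1}$. It satisfies \eqref{eq:induction} by \eqref{eq:Phi}. This completes the construction.

By \eqref{eq:inner} and \eqref{eq:induction}, we have $\lambda_{j_0}\le r^{-A}$ and $U(\eta_{j_0})\supset B_{r^{aA}}$. The essential oscillation of $u$ over $B_{r^{aA}}$ is therefore at most
\[
H_{j_0}\le2H_0r^{\alpha_1},\qquad\alpha_1=\frac{-\log(1-\delta/2)}{\log C_2}.
\]
This holds for all small $r$ and all centers in the compact set. The theorem follows with $\alpha=\alpha_1/(aA)$.
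\end{proof}

\section{The optimal H\"older exponent}\label{sec:optimal}

In this section we prove Theorem~\ref{thm:optimal}. The argument is independent of Sections~\ref{sec:balls}--\ref{sec:Holder}, and constants may now depend on $u$ and $p$. We set $b=0$ in case (i) and $b=\beta$ in case (ii). The hypothesis of (i) holds in both cases, and it implies \eqref{eq:T0}. By Theorem~\ref{thm:bounded}, there is $M_0$ such that $|u|\le M_0$ in $8B$ for all sufficiently small balls $B=B_R(x_0)$, where $tB=B_{tR}(x_0)$. Let $\psi$ denote a Lipschitz function with $\mathbf 1_B\le\psi\le\mathbf 1_{2B}$.

Long jumps enter through the function
\[
F_\rho(x,t)=\int_{|x-y|\ge\rho}J_p(t-u(y))K\,\d y,
\]
which is nondecreasing in $t$.

\begin{lemma}\label{lem:F}
There is $N_0\ge1$ such that, for $|t|\le M_0$, small $\rho$ and a.e.\ $x,x'$ near $x_0$,
\[
|F_\rho(x,t)-F_\rho(x',t)|\le C\rho^{-N_0}|x-x'|^b.
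\]
In case {\rm(ii)} this holds for all $x,x'$ near $x_0$, and $F_\rho$ is continuous there.
\end{lemma}

\begin{proof}
Case (i) follows from \eqref{eq:far}. In case (ii) we have $|p(x,y)-p(x_0,y)|\le1/4$ for all $y$ and all $x$ near $x_0$. For at least one such $x$, the integral $\int|Du|^pK\,\d y$ is finite. It follows that
\[
\Theta(y)=\big(1+|u(y)|(1+|y|)^{-s}\big)^{p(x_0,y)-1/2}(1+|y|)^{-n-s}
\]
is integrable on $\R^n$. The function $(q,\ell)\mapsto J_q(t-u(y))\ell^{-n-sq}$ and its gradient are bounded by $C\rho^{-N_0}\Theta(y)$ for $p_-\le q\le p(x_0,y)+1/4$ and $\ell\ge c\rho(1+|y|)$. By the mean value theorem, this settles the contribution of the intersection of the two domains of integration. Their symmetric difference has measure at most $C|x-x'|$, and there the relevant integrand is bounded by $C\rho^{-n-p_+}$. Continuity in $t$ follows by dominated convergence.
\end{proof}

For $m\ge1$, let $\gamma(m)$ be the supremum of all $\gamma\in[0,1]$ such that $\|u_z-u\|_{L^m(B)}=O(|z|^\gamma)$ as $z\to0$ for some ball $B$ centered at $x_0$. The function $\gamma(m)$ is nonincreasing. Since $u$ is bounded near $x_0$, the function $m\gamma(m)$ is nondecreasing. Hence $\gamma(\cdot)$ is continuous.

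We first gain a little differentiability by comparing the energy of $u$ with that of its mollification. The idea is related to the translation method of Savar\'e \cite{Sav98}.

\begin{lemma}\label{lem:start}
We have $\gamma(p_0)>s$.
\end{lemma}

\begin{proof}
Averaging the triangle inequality, we obtain for every ball $B'$ and small $z$
\begin{equation}\label{eq:avg}
\|u_z-u\|_{L^m(B')}\le C\fint_{|h|<2|z|}\|u_h-u\|_{L^m(2B')}\,\d h.
\end{equation}
Since $|Du|^{p_+}|h|^{-n-s}\le C|Du|^pK$ in $8B\times8B$, this gives $\|u-u^\ell\|_{L^1(3B)}\le C\ell^{s/p_+}$ for small $\ell$.

Let $G(x,y,t)=|t|^pK/p$. We test the equation with $\varphi=\psi(u-u^\ell)$ and write
\[
D\varphi=\psi(x)(Du-Du^\ell)+(u-u^\ell)(y)D\psi.
\]
By \eqref{eq:far}, the range $|h|\ge R$ contributes $O(\ell^{s/p_+})$. By Young's inequality, the term with $D\psi$ contributes at most $C\mu+C\mu^{-\bar p}\ell^{s/p_+}$ for every $\mu\in(0,1)$. By the convexity of $G$ in $t$, we conclude that, for some $c>0$,
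\begin{equation}\label{eq:convex}
\iint_{|h|<R}\psi(x)G(x,y,Du)\le\iint_{|h|<R}\psi(x)G(x,y,Du^\ell)+C\ell^c.
\end{equation}

Let $\rho=\ell^{2/(1-s)}$. Since $|Du^\ell|\le C|h|/\ell$, the range $|h|\le\rho$ contributes at most $C\ell$ to the right-hand side. For $\rho<|h|<R$ and $|t|\le2M_0$ we have $G=T^p|h|^{-n}/p$ with $T=|t||h|^{-s}\le C/\rho$. Differentiating in $p$, we get for $|z|\le\ell$
\[
G(x,y,t)\le G(x+z,y+z,t)+C\ell^\beta\log(1/\ell)\big(G(x+z,y+z,t)+|h|^{-n}\big).
\]
We apply Jensen's inequality to $G(x,y,Du^\ell)$, use this estimate with $t=Du_z$, and translate back. Since $\psi$ is Lipschitz and $u$ has finite energy,
\[
\iint_{\rho<|h|<R}\psi(x)G(x,y,Du^\ell)\le\iint_{\rho<|h|<R}\psi(x)G(x,y,Du)+C\ell^\beta\log^2(1/\ell).
\]
Inserting this in \eqref{eq:convex}, we find $c_0>0$ such that, for all small $\rho$,
\[
\int_B\int_{|h|\le\rho}|Du|^pK\,\d y\,\d x\le C\rho^{c_0}.
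\]
Given $\eps>0$, we restrict this to a smaller ball on which $|p-p_0|\le\eps$ and use \eqref{eq:avg} with $m=p_0+\eps$. We obtain $\gamma(p_0)\ge\min\{1,(c_0+s(p_0-\eps))/(p_0+\eps)\}$. This exceeds $s$ for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:improve}
Let $m\ge p_0$ and $\gamma=\gamma(m)$. If $s<\gamma<1$, then $\gamma(p_0-1)-sp_0\ge\min\{b,\gamma\}$.
\end{lemma}

\begin{proof}
Suppose that $\kappa:=\gamma(p_0-1)-sp_0<\min\{b,\gamma\}$. Note that $\kappa+\gamma=p_0(\gamma-s)>0$. Let $q=m-p_0+1\ge1$. Fix $0<\vartheta<\min\{1,p_0-1\}$ with $\gamma\vartheta>\kappa$, and fix $\theta\in(0,1/2)$ with $b-N_0\theta>\kappa$. Let $\eps>0$ be small. Choose $B$ so small that $|p-p_0|\le\eps$ in $8B\times8B$ and $\|u_h-u\|_{L^m(5B)}\le C|h|^{\gamma-\eps}$ for small $h$. Below, the constants $C'$ do not depend on $\eps$.

Let $r=|z|$ be small, and set
\[
\rho=r^\theta,\qquad v=u_z-u,\qquad S=|Du|+|Du_z|,\qquad\varphi=\psi J_{q+1}(v).
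\]
For fixed small $h$, regarding the following quantities as functions of $x\in3B$, we have
\begin{equation}\label{eq:norms}
\|S\|_{L^m}\le C|h|^{\gamma-\eps},\quad\|v\|_{L^m}+\|v_{-h}\|_{L^m}\le Cr^{\gamma-\eps},\quad\|Dv\|_{L^m}\le C\min\{|h|,r\}^{\gamma-\eps}.
\end{equation}
For small $\eps$ we have $(\gamma-\eps)(p_0-\eps)>s(p_0+\eps)$, so both $\varphi$ and $\varphi_{-z}$ are test functions. We subtract the two resulting identities and split the integrals at $|h|=\rho$. With $\Delta=(J_p(Du_z)-J_p(Du))K$, the monotonicity of $F_\rho$ and Lemma~\ref{lem:F} give
\[
I:=\iint_{|h|<\rho}\psi(x)\,\Delta\,D(J_{q+1}(v))\le I_1+I_2+C\rho^{-N_0}r^b\int_{2B}|v|^q.
\]
Here
\begin{align*}
I_1&=C\int_{3B}\int_{|h|<\rho}|\Delta|\,|h|\,|v(y)|^q\,\d y\,\d x,\\
I_2&=Cr^\beta\int_{3B}\int_{|h|<\rho}S^{p_0-1-2\eps}|D\varphi|\,|h|^{-n-sp_0-2\eps}\,\d y\,\d x.
\end{align*}
The term $I_1$ comes from $D\psi$. The term $I_2$ comes from replacing $p(x+z,y+z)$ by $p(x,y)$.

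By \eqref{eq:mono} and $|Dv|\le S$, we have $|\Delta|\le CS^{p_0-1-\vartheta-\eps}|Dv|^\vartheta K$. Moreover,
\[
|D\varphi|\le C(|v(x)|+|v(y)|)^{q-1}|Dv|+C|h||v(y)|^q.
\]
In each of the resulting products, the powers of $S$, $v$ and $Dv$ add up to at most $m$. H\"older's inequality and \eqref{eq:norms} therefore give
\begin{align*}
I_1&\le Cr^{\gamma q-C'\eps}\int_0^\rho t^{\kappa+1-C'\eps}\min\{1,r/t\}^{\gamma\vartheta}\,\frac{\d t}t\le Cr^{\gamma q+\kappa+\theta-C'\eps},\\
I_2&\le Cr^{\gamma q+\beta-C'\eps}\int_0^\rho t^{\kappa-C'\eps}\min\{1,t/r\}^\gamma\,\frac{\d t}t\le Cr^{\gamma q+\beta+\min\{\kappa,0\}-C'\eps}.
\end{align*}
Recall that $\kappa<b-N_0\theta$ and $b\le\beta$, and note that $\gamma q+\kappa=\gamma m-sp_0$. Hence there is $c_1>0$, independent of $\eps$, such that
\begin{equation}\label{eq:I}
I\le Cr^{\gamma m-sp_0+c_1-C'\eps}.
\end{equation}

Fix $\theta'\in(0,1/2)$ with $(2+sp_0)\theta'<c_1$. Let $\ell=r^{1-\theta'}\le\rho$ and $\mu=r^{2\theta'}$. The integrand of $I$ is nonnegative. If $x\in B$, $|h|<\ell$ and $|Dv|>\mu S$, then by \eqref{eq:mono} it is at least
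\[
cS^{p-2}|Dv|^{q+1}K\ge c\mu|Dv|^{m+\eps}\ell^{-n-s(p_0-\eps)}.
\]
Consequently,
\[
\|v-v^\ell\|_{L^m(B)}\le C\mu\ell^{\gamma-\eps}+C\big(\mu^{-1}\ell^{s(p_0-\eps)}I\big)^{1/(m+\eps)}.
\]
In addition, $\|v^\ell\|_{L^m(B)}\le r\|\nabla u^\ell\|_{L^m(2B)}\le Cr\ell^{\gamma-1-\eps}$. Using \eqref{eq:I}, we obtain $\|u_z-u\|_{L^m(B)}\le Cr^{\gamma+c_2-C'\eps}$ with
\[
c_2=\min\{\theta'(1-\gamma),\,(c_1-(2+sp_0)\theta')/m\}>0.
\]
For small $\eps$ this contradicts the definition of $\gamma(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\emph{Step 1: the range $b(p_0-2)\le sp_0$.} Let $\gamma_0$ be the supremum of all $\gamma\in(0,1)$ with $\gamma(p_0-1)-sp_0<\min\{b,\gamma\}$. These $\gamma$ form an interval, and $\gamma_0>s$. By Lemma~\ref{lem:improve}, $\gamma(m)\notin(s,\gamma_0)$ for $m\ge p_0$. By Lemma~\ref{lem:start} and continuity, $\gamma(m)\ge\gamma_0$ for all $m\ge p_0$. Thus, for every $\gamma<\gamma_0$ and every $m$, the function $u$ belongs to $W^{\gamma,m}$ near $x_0$. The embedding $W^{\gamma,m}\subset C^{0,\gamma-n/m}$ for $\gamma m>n$ \cite[Theorem~8.2]{DNPV12} shows that $u$ is $C^{0,\gamma}$ near $x_0$ for every $\gamma<\gamma_0$.

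If $b(p_0-2)\le sp_0$, then $\gamma_0=\min\{1,\frac{sp_0+b}{p_0-1}\}$ and $b\le\frac{sp_0+b}{p_0-1}$. This proves (i), and it proves (ii) in this range.

\emph{Step 2: the range $b(p_0-2)>sp_0$.} Now $b=\beta$, $p_0>2$ and $\gamma_0=sp_0/(p_0-2)$, and we must show that $u$ is $C^{0,\beta}$ near $x_0$. Choose $\gamma<\gamma_0$ close to $\gamma_0$, and then $B$ small, such that $u\in C^{0,\gamma}(8B)$ and
\[
q>2,\qquad\gamma(q-2)-sq\ge-\gamma/2
\]
for all values $q$ of $p$ in $8B\times8B$. For such $q$ and $|t|\le C|h|^\gamma$, the function $J_q(t)|h|^{-n-sq}$ and its derivative in $q$ are bounded by $C|h|^{\gamma/4-n}$. Its derivative in $t$ is bounded by $C|h|^{-n-1/2}$. In particular, the equation holds pointwise:
\begin{equation}\label{eq:pointwise}
\int_{|h|<\rho}J_p(Du)K\,\d y+F_\rho(x,u(x))=0\quad\text{for }x\in2B,\ \rho\le R.
\end{equation}

We may assume that there is $y_0\in B$ with $u(y_0)\ne u(x_0)$. After shrinking $B$, we have $|x-y|\ge R$ and $|t-u(y)|\ge c>0$ for all $x\in B$, all $t$ in the interval $u(2B)$, and all $y$ near $y_0$. Hence, with $c>0$ independent of $\rho\le R$,
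\begin{equation}\label{eq:strict}
F_\rho(x,t_2)-F_\rho(x,t_1)\ge c(t_2-t_1)\quad\text{for }x\in\overline B\text{ and }t_1\le t_2\text{ in }u(2B).
\end{equation}

Let $|z|<R$, $v=u_z-u$ and $W(t)=\sup_{B_t(x_0)}|v|$, and let $R/2\le t<t'\le R$. Replacing $u$ by $-u$ if necessary, we may assume that $W(t)=\sup_{B_t(x_0)}v$, and also that $W(t)>0$. Let $x$ be a maximum point of
\[
v(x)-\frac{4W(t')}{t'-t}(|x-x_0|-t)_+
\]
in $\overline{B_{t'}(x_0)}$. Then $v(x)\ge W(t)$ and $|x-x_0|\le t+(t'-t)/4$. For $|h|<\rho\le(t'-t)/2$, maximality gives $Du_z-Du=Dv\ge-4W(t')|h|/(t'-t)$. We subtract \eqref{eq:pointwise} at $x$ from \eqref{eq:pointwise} at $x+z$. The derivative bounds above, Lemma~\ref{lem:F} and \eqref{eq:strict} yield
\[
cW(t)\le C\rho^{1/2}\frac{W(t')}{t'-t}+C\rho^{-N_0}|z|^\beta.
\]
With $\rho=c'(t'-t)^2$ and $c'$ small, we get $W(t)\le\frac12W(t')+C(t'-t)^{-2N_0}|z|^\beta$. Lemma~\ref{lem:iter}(ii) gives $W(R/2)\le C|z|^\beta$, as required.

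\emph{Step 3: optimality.} Assume that $\Gamma:=\max\{b,\frac{sp_0+b}{p_0-1}\}<1$. Let $\Omega=B_1$, $x_0=0$ and $B'=B_1(5e_1)$. Take a nonzero $\chi\in C_c^\infty(B')$ with $\chi\ge0$, and set
\[
a(x)=\frac{(2-|x|)_+}{\log(2+1/|x|)}\ \text{ in case (i)},\qquad a(x)=|x|^\beta(2-|x|)_+\ \text{ in case (ii)},
\]
with $a(0)=0$. Define
\[
p(x,y)=p_0-c\big(a(x)\chi(y)+a(y)\chi(x)\big),
\]
where $c>0$ is so small that $\inf p>1$. This exponent is continuous, is at most $p_0$, and equals $p_0$ in $\Omega\times\Omega$. It therefore satisfies \eqref{eq:P1}, \eqref{eq:P2} and the hypothesis of (i). In case (ii) it belongs to $C^{0,\beta}(\R^n\times\R^n)$.

Let $g\in C_c^\infty(\R^n)$ satisfy $0\le g\le1$ and $g=1$ in $B'$. By truncation and the direct method, $\mathcal F$ has a minimizer $u$ with $u=g$ outside $\Omega$ and $0\le u\le1$. Suppose that $u$ is $C^{0,\gamma}$ near $0$ for some $\gamma\in(\Gamma,1)$. Then $\kappa:=\gamma(p_0-1)-sp_0>b$, so the integral
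\[
f(x)=\int_{\R^n}J_{p_0}(Du)|h|^{-n-sp_0}\,\d y
\]
converges absolutely near $0$. Choose $b'$ with $b<b'<\min\{\kappa,\gamma\}$, and let $\vartheta=b'/\gamma$, which is less than $\min\{1,p_0-1\}$. For small $x$, $h$ and $z$, estimate \eqref{eq:mono} gives
\[
|J_{p_0}(Du_z)-J_{p_0}(Du)|\,|h|^{-n-sp_0}\le C|z|^{b'}|h|^{\kappa-b'-n}.
\]
The remaining part of the integral is Lipschitz continuous in $x$ and $\vartheta$-H\"older continuous in the value $u(x)$. Hence $f$ is $C^{0,b'}$ near $0$.

On the other hand, near $0$ the equation reads
\[
f(x)=\int_{B'}\frac{T^{p(x,y)-1}-T^{p_0-1}}{|x-y|^{n+s}}\,\d y,\qquad T=\frac{1-u(x)}{|x-y|^s}.
\]
In particular $f(0)=0$. This forces $u(0)<1$, since otherwise the integral defining $f(0)$ would be positive. For $x$ near $0$ and $y\in B'$, the number $T$ therefore stays in a compact subset of $(0,1)$. It follows that $f(x)\ge c'a(x)$ with $c'>0$, which contradicts $|f(x)|\le C|x|^{b'}$.
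\end{proof}

\end{document}
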